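\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\F}{\mathfrak F}
\newcommand{\K}{\mathbf k}
\newcommand{\un}{\mathbf 1}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
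\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\PrV}{\mathbf{Pr}_{\cV}}
\newcommand{\modu}{\text{-}\mathrm{mod}}
\newcommand{\Ann}{\mathit{Ann}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Integrating braided categories without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi, Brochier and Jordan identified the factorization homology of a punctured surface, with coefficients in a rigid, abelian, compactly generated balanced category $\cA$, with the modules over an explicit algebra in $\cA$. We determine the exact range of this theorem. For an arbitrary presentable $\cA$ it holds either for every punctured surface or for the disk alone. The first case occurs precisely when the universal trace on $\cA$ satisfies a projection formula. The same criterion gives the theorem for $\infty$-categories and for manifolds of any dimension $n\geq2$, with a Hamiltonian reduction formula for closed manifolds. Monadicity over $\cA$ holds with no hypothesis at all.

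The criterion is satisfied by every Grothendieck category generated by dualizable objects, and also by categories with very few duals. It fails for a semisimple category with three simple objects, and for an abelian category generated by two invertible projective objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine for which coefficients the factorization homology of punctured surfaces is described by moduli algebras. Our starting point is the main theorem of Ben-Zvi, Brochier and Jordan \cite{BBJ1}, which makes quantum character varieties computable. Its proof relies on duals in the coefficient category, as do all the extensions of it known to us. We replace its hypotheses by one condition on the annulus, and show that this condition is necessary and sufficient.

\subsection{Factorization homology of punctured surfaces}

Let $\cA$ be a presentable balanced braided category, and let $S$ be a compact connected oriented surface with a marked boundary interval. Then $\int_S\cA$ is a right $\cA$-module category with a distinguished object $\cO_S$. The \emph{moduli algebra} $A_S\in\cA$ is the internal endomorphism algebra of $\cO_S$. We call $S$ \emph{affine} if there is an equivalence of $\cA$-module categories
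\[
\int_S\cA\simeq A_S\modu_\cA,\qquad \cO_S\mapsto A_S .
\]
A gluing pattern $P$ of rank $m$ presents such a surface as a disk with $m$ handles, $\Sigma(P)=D\cup h_1\cup\dots\cup h_m$. In \cite[\S5.2]{BBJ1} an algebra $a_P$ is built from $m$ copies of the reflection equation algebra, the coend $\int^V V^*\ot V$ over dualizable objects. Two copies commute past each other by an explicit braid, which depends on whether the handles are linked, nested or unlinked.

\begin{theorem}[{\cite[Theorem 5.14]{BBJ1}}]\label{thm:BBJ}
Suppose that $\cA$ is linear over a field, abelian and compactly generated, that its unit is compact, and that its compact objects are dualizable. Then $\Sigma(P)$ is affine and $A_{\Sigma(P)}\cong a_P$.
\end{theorem}

\subsection{Summary of results}

We allow $\cA$ to be any $n$-disk algebra, $n\geq2$, in presentable $\infty$-categories over any base. This includes ordinary linear categories and dg categories.

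\begin{itemize}
\item For every $\cA$ and every connected manifold $M$, closed or not, $\int_M\cA$ is monadic over $\cA$ (Theorem \ref{thm:monadic}).
\item We give a necessary and sufficient condition for the conclusion of Theorem \ref{thm:BBJ}. If that conclusion holds for one surface other than the disk, it holds for all (Theorem \ref{thm:A}).
\item Under this condition we compute $\int_M\cA$ from a handle decomposition, in every dimension (Theorem \ref{thm:B}).
\item We verify the condition in new cases, and show that generation by dualizable objects is neither necessary nor sufficient for it (Theorem \ref{thm:C}).
\end{itemize}

\begin{remark}[Earlier work]
Closed surfaces are treated, under the hypotheses of Theorem \ref{thm:BBJ}, in \cite{BBJ2}. For presheaves on a small ribbon category, factorization homology is computed by skein theory \cite{Cooke}, and $A_S$ is the internal skein algebra of \cite{GJS}. Brown and Ha\"ioun \cite{BH} extend the skein description to ribbon categories with enough dualizable compact projectives, the cp-rigid setting of \cite{BJS}. Karlsson, Keller, M\"uller and Pulmann \cite{KKMP} extend it to enriched ribbon categories. Bai \cite{Bai} develops a derived version for ribbon tensor categories, including derived Hamiltonian reduction for surfaces. For sheaves on a perfect stack, all dimensions are covered by \cite{BFN}.

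These settings share the property that the product $\cA\bt\cA\to\cA$ has a cocontinuous bimodule right adjoint. We then say that $\cA$ has \emph{affine diagonal}; compare \cite{BN,GR}. Under that assumption the argument of \cite{BBJ1} for punctured surfaces needs only formal changes, and we claim no novelty for that case.
\end{remark}

\subsection{Detailed overview}

\subsubsection{Punctured surfaces}
The factorization homology of the annulus is the categorical trace of $\cA$, and the inclusion of a disk induces the universal trace functor $\tr\colon\cA\to\int_{\Ann}\cA$. Let $\tr^R$ be its right adjoint, and put
\[
\F:=A_{\Ann}=\tr^R\tr(\un).
\]
In the situation of Theorem \ref{thm:BBJ} this is the reflection equation algebra, but it is defined for every $\cA$. Each annulus $D\cup h_i\subset\Sigma(P)$ gives an algebra map $\iota_i\colon\F\to A_{\Sigma(P)}$. Multiplying these gives a morphism
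\[
\mu_P\colon\F^{\ot m}\longrightarrow A_{\Sigma(P)}.
\]

\begin{theorem}\label{thm:A}
Let $\cA$ be any presentable balanced braided category or $\infty$-category. The following are equivalent.
\begin{enumerate}
\item The canonical map $\F\ot X\to\tr^R\tr(X)$ is invertible for all $X\in\cA$.
\item For every gluing pattern $P$, the surface $\Sigma(P)$ is affine and $\mu_P$ is invertible.
\item For one gluing pattern $P$ of rank $m\geq1$, the surface $\Sigma(P)$ is affine and $\mu_P$ is invertible.
\end{enumerate}
\end{theorem}

When (1) holds we say that $\cA$ has \emph{affine inertia}. The name comes from sheaves on a stack, where $\tr$ is pullback to the inertia stack, while the product is pullback along the diagonal. For ordinary categories, (2) yields a presentation of $A_{\Sigma(P)}$ of the same form as $a_P$; see Section \ref{sec:surfaces}.

The proof in \cite{BBJ1} cuts each handle off at its two feet, and this is where the diagonal enters. We instead keep the feet joined by an arc, so that only connected pieces are compared. For the punctured torus this recalls the construction of the fused double from the double in \cite{AMM}.

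\subsubsection{Higher dimensions}
In dimension $n$, affine inertia is the same condition with $S^1\times D^{n-1}$ in place of the annulus (Definition \ref{def:inertia}). Write $\F_k$ for the moduli algebra of $S^k\times D^{n-k}$, so that $\F_1=\F$. For framed manifolds, $\F_k$ is taken with the framing induced by the handle in question.

\begin{theorem}\label{thm:B}
Let $\cA$ be an oriented or framed $n$-disk algebra with affine inertia.
\begin{enumerate}
\item Every compact connected $n$-manifold $M$ with a marked boundary disk is affine.
\item If $M'$ is obtained from $M$ by attaching a handle of index $k$ away from the marking, then as left $A_M$-modules
\[
A_{M'}\cong A_M\ot\F_1\quad(k=1),\qquad A_{M'}\cong A_M\ot_{\F_{k-1}}\un\quad(2\leq k\leq n).
\]
\item If $M'$ is closed and connected and $M$ is the complement of a disk, then $\int_{M'}\cA$ is the category of modules in $\int_M\cA$ over an algebra in $\int_{S^{n-1}\times[0,1]}\cA$, and
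\[
\End(\cO_{M'})\cong\Hom_\cA\bigl(\un,\,A_M\ot_{\F_{n-1}}\un\bigr).
\]
\end{enumerate}
Conversely, (1) implies that $\cA$ has affine inertia.
\end{theorem}

\subsubsection{The role of duals}
A full subcategory $\cC$ of a linear category $\cA$ is \emph{dense} if the restricted Yoneda functor from $\cA$ to linear presheaves on $\cC$ is fully faithful.

\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Every monoidal localization of a category with affine inertia has affine inertia. In particular, this applies to localizations of categories with affine diagonal.
\item Let $\cA$ be an ordinary presentable balanced category, linear over a commutative ring, whose dualizable objects are dense. Then $\Sigma(P)$ is affine and $A_{\Sigma(P)}\cong a_P$. This includes every Grothendieck category generated by dualizable objects.
\item There is a finite abelian symmetric category with affine inertia which is not generated by dualizable objects and does not have affine diagonal.
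\item Affine inertia fails for a semisimple symmetric category with three simple objects, and for a presentable abelian symmetric category generated by two invertible projective objects.
\end{enumerate}
\end{theorem}

\subsection{Outlook}
We leave two questions open. First, the proof of (3)$\Rightarrow$(1) in Theorem \ref{thm:A} uses $\mu_P$ only to split the unit $\un\to A_S$. Such a splitting always exists for planar $S$. We do not know whether it can be dispensed with in positive genus. Second, it would be interesting to decide which non-rigid vertex tensor categories, such as those considered in \cite{MW}, have affine inertia.

\section{Factorization homology}

\subsection{Basic definitions}
From now on ``category'' means $\infty$-category, unless we say ``ordinary''. Fix a presentably symmetric monoidal category $\cV$. Let $\PrV$ consist of presentable $\cV$-module categories and cocontinuous $\cV$-linear functors, with tensor product $\bt$. It is cocomplete, and $\bt$ preserves colimits in each variable. If $\cV$ is the ordinary category of modules over a commutative ring $\K$, we obtain ordinary $\K$-linear presentable categories. The inclusion of the compactly generated ones, with compact functors, preserves $\bt$ and colimits, so our factorization homology agrees with that of \cite{BBJ1}.

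Fix $n\geq2$. Manifolds are smooth, compact and $n$-dimensional, and may have corners. They are either all oriented or all framed. Let $\cA$ be a disk algebra of the corresponding kind in $\PrV$. We abbreviate $\int_M\cA$ to $Z(M)$. By definition \cite{AF},
\begin{equation}\label{eq:colim}
Z(M)=\colim_{U\to M}Z(U),\qquad Z(U)=\cA^{\bt\pi_0U},
\end{equation}
where the colimit runs over embeddings of finite disjoint unions of open disks into the interior of $M$. Embeddings induce functors, and isotopic embeddings induce isomorphic functors. The empty embedding defines the object $\cO_M\in Z(M)$.

A \emph{boundary region} is a compact submanifold $Y\subset\partial M$ of codimension zero. Stacking collars makes $\cB_Y:=Z(Y\times[0,1])$ a monoidal category acting on $Z(M)$. In the framed case we first deform the framing to be constant along the collar.

\begin{theorem}[Excision \cite{AF,AFT}]
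If $M=N\cup_YW$ is glued along a boundary region, then $Z(M)\simeq Z(N)\bt_{\cB_Y}Z(W)$.
\end{theorem}

This equivalence is induced by a diagram of embeddings. It is therefore natural for embeddings of $N$ which are the identity on the collar of $Y$, and it respects the actions of boundary regions of $W$ disjoint from $Y$. The inclusion $N\subset M$ induces $x\mapsto x\bt\cO_W$.

\subsection{Markings}
For connected $M$, let $\Delta_M\colon\cA\to Z(M)$ be induced by an embedded disk. It is independent of the disk up to isomorphism. Let $R_M$ be its right adjoint, and let $T_M=R_M\Delta_M$.

A \emph{marking} of a connected manifold is a disk in its boundary, with an identification of its collar with the standard cube. It makes $Z(M)$ a right $\cA$-module, with
\[
\Delta_M(X)=\cO_M\ot X,\qquad A_M:=\underline{\End}_\cA(\cO_M)=T_M(\un).
\]
If the marking lies in a boundary region $Y$, this action is the restriction of the $\cB_Y$-action along a monoidal functor $\cA\to\cB_Y$.

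\section{Categorical settings}

\subsection{Presentable categories}
We write $f^R$ for the right adjoint of a morphism $f$ in $\PrV$. A colimit in $\PrV$ is the limit of the underlying categories along the right adjoints \cite[5.5.3.4, 5.5.3.18]{HTT}.

By the Barr--Beck theorem \cite[4.7.3.5]{HA}, $f^R$ is monadic if and only if it is conservative and preserves colimits of $f^R$-split simplicial objects. In that case the image of $f$ generates the target under colimits. If in addition the monad $f^Rf$ is cocontinuous, then so is $f^R$.

We call $f$ a \emph{localization} if $f^R$ is fully faithful. The objects in the essential image of $f^R$ are then called \emph{local}.

\begin{lemma}\label{lem:loc}
Colimits and relative tensor products of localizations are localizations. For a colimit of localizations $\cC'_i\to\cC_i$, an object of $\colim\cC'_i$ is local if and only if its component in each $\cC_i'$ is local.
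\end{lemma}

\begin{proof}
A limit of fully faithful functors is fully faithful, with the stated image. This settles colimits. The absolute tensor product of presentable categories $\cD$ and $\cC$ is the category of limit-preserving functors $\cD^{op}\to\cC$ \cite[4.8.1.17]{HA}, on which right adjoints act by composition. So absolute tensor products preserve localizations. Relative tensor products, including $\bt$, are colimits of absolute ones.
\end{proof}

\subsection{Affine functors}
Let $\cB$ be a monoidal category in $\PrV$, and let $g\colon\cM\to\cN$ be a functor of right $\cB$-modules. By adjunction there are \emph{projection maps}
\begin{equation}\label{eq:proj}
g^R(y)\ot b\longrightarrow g^R(y\ot b),\qquad y\in\cN,\ b\in\cB .
\end{equation}
They are invertible whenever $b$ has left and right duals; see for example \cite[\S3.3]{BBJ1}.

\begin{definition}
The functor $g$ is \emph{affine over $\cB$} if $g^R$ is conservative and cocontinuous and all the maps \eqref{eq:proj} are invertible.
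\end{definition}

\begin{theorem}[{\cite[4.8.5.8, 4.8.5.11, 4.8.4.6]{HA}}]\label{thm:lurie}
\leavevmode
\begin{enumerate}
\item For $x\in\cM$, the functor $x\ot-\colon\cB\to\cM$ is affine over $\cB$ if and only if there is an algebra $A\in\cB$ and a $\cB$-module equivalence $\cM\simeq A\modu_\cB$ taking $x$ to $A$. In that case $A\cong\underline{\End}_\cB(x)$.
\item A $\cB$-module functor $A\modu_\cB\to A'\modu_\cB$ taking $A$ to $A'$ is extension of scalars along an algebra map $A\to A'$.
\item For a left $\cB$-module $\cL$ we have $A\modu_\cB\bt_\cB\cL\simeq A\modu_\cL$.
\end{enumerate}
\end{theorem}

The following formal properties are standard in the theory of rigid categories; compare \cite[Chapter 1]{GR}.

\begin{lemma}\label{lem:affine}
Let $g\colon\cM\to\cN$ be a functor of right $\cB$-modules.
\begin{enumerate}
\item Suppose that $g$ is affine, and let $g'$ be a module functor out of $\cN$. Then $g'$ is affine if and only if $g'g$ is.
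\item Suppose that $g^R$ is cocontinuous. The objects $b$ such that \eqref{eq:proj} is invertible for all $y$ are closed under colimits and tensor products.
\item Suppose that $g$ is affine, and let $\cL$ be a $(\cB,\cC)$-bimodule. Then $f=g\bt_\cB\cL$ is affine over $\cC$. For $l\in\cL$, let $j$ and $j'$ denote the functor $-\bt l$ on $\cM$ and on $\cN$. Then the canonical map $jg^R\to f^Rj'$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(g'g)^R=g^Rg'^R$. The projection map of $g'g$ is a projection map of $g$, followed by $g^R$ applied to that of $g'$. The claim follows, since $g^R$ preserves and reflects both isomorphisms and colimits.

(2) Both sides of \eqref{eq:proj} are cocontinuous in $b$. The map for $b\ot b'$ is a composite of maps for $b$ and for $b'$.

(3) The functor $g^R$ is cocontinuous and its lax module structure is strict, so $g\dashv g^R$ is an adjunction of $\cB$-modules. The $2$-functor $-\bt_\cB\cL$ carries it to an adjunction of $\cC$-modules. Thus $f^R=g^R\bt_\cB\cL$ is cocontinuous and $\cC$-linear. The object $l$ defines a natural transformation of $2$-functors $-\bt_\cB\cB\to-\bt_\cB\cL$, which gives the last assertion. Finally, $\cN\bt_\cB\cL$ is generated under colimits by pure tensors, and $\cN$ by the image of $g$. So the image of $f$ generates, and $f^R$ is conservative.
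\end{proof}

\section{Barr--Beck reconstruction without duals}

\subsection{Monadicity}
In \cite[\S3.3]{BBJ1}, following \cite{BFN}, monadicity is proved by rewriting a colimit as a limit and using rigidity to make the transition functors cocontinuous. If we test only split simplicial objects, rigidity is not needed.

\begin{theorem}\label{thm:monadic}
For every $\cA$ and every connected $M$, the functor $R_M\colon Z(M)\to\cA$ is monadic.
\end{theorem}

\begin{proof}
By \eqref{eq:colim}, $Z(M)$ is the limit of the categories $Z(U)$ along right adjoints. Let $R_U$ be the projection indexed by $U\to M$. Since $M$ is connected and $n\geq2$, this embedding is isotopic to one that factors through the chosen disk. Hence
\begin{equation}\label{eq:factor}
R_U\cong G_U\circ R_M,
\end{equation}
where $G_U$ is right adjoint to the functor $Z(U)\to\cA$ induced by an embedding of $U$ in the disk. The projections from a limit are jointly conservative, so $R_M$ is conservative.

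Let $y_\bullet$ be a simplicial object such that $R_My_\bullet$ is split. By \eqref{eq:factor}, every $R_Uy_\bullet$ is split. Its colimit is then preserved by all functors, in particular by the transition functors of the limit. These colimits therefore form a compatible family, which is the colimit of $y_\bullet$. So $R_M$ preserves this colimit, and the Barr--Beck theorem applies.
\end{proof}

\begin{corollary}\label{cor:generate}
Let $Y$ be a nonempty boundary region, and choose a marking in each component of $Y$. The images of the resulting functors $\cA\to\cB_Y$ generate $\cB_Y$ under colimits and tensor products.
\end{corollary}

\begin{proof}
For connected $Y$, apply Theorem \ref{thm:monadic} to $Y\times[0,1]$. In general, $\cB_Y$ is the tensor product of the categories attached to the components.
\end{proof}

\subsection{Affine inertia}
By Theorem \ref{thm:lurie}(1), a marked manifold $M$ is affine exactly when $\Delta_M$ is affine over $\cA$. Let
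\[
\theta^M_X\colon A_M\ot X\longrightarrow T_M(X)
\]
be the projection map of $\Delta_M$ at $y=\cO_M$. An embedding $M\to M'$ which preserves the markings induces an $\cA$-module functor. The unit of its adjunction gives a morphism of arrows $\theta_X^M\to\theta_X^{M'}$, compatibly with composition of embeddings.

\begin{corollary}\label{cor:theta}
A marked manifold $M$ is affine if and only if $\theta^M_X$ is invertible for all $X$.
\end{corollary}

\begin{proof}
Necessity is clear. If $\theta^M$ is invertible, then $T_M$ is cocontinuous. By Theorem \ref{thm:monadic}, $R_M$ is then conservative and cocontinuous. The projection map at $y=\Delta_M(X)$ and $b=X'$, precomposed with $\theta^M_X\ot X'$, is $\theta^M_{X\ot X'}$. So it is invertible. Both sides of \eqref{eq:proj} are cocontinuous in $y$, and the objects $\Delta_M(X)$ generate. Hence it is invertible for all $y$.
\end{proof}

\begin{definition}\label{def:inertia}
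The disk algebra $\cA$ has \emph{affine inertia} if $S^1\times D^{n-1}$ is affine for every marking and, in the framed case, every framing.
\end{definition}

In the oriented case any two markings are related by a diffeomorphism, so this is a single condition. For $n=2$ it is condition (1) of Theorem \ref{thm:A}, by Corollary \ref{cor:theta}.

\section{Computing factorization homology}

\subsection{Gluing}
The next proposition is our main tool. The region $Y$ in it may be disconnected, but the hypothesis concerns only one marking at a time.

Let $N\subset N'$ be connected manifolds which share a nonempty boundary region $Y$ and its collar. Let $W$ be another manifold with boundary region $Y$, and put $M=N\cup_YW$ and $M'=N'\cup_YW$. The inclusions give a square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{Z(N)\ar[r]^g\ar[d]_j&Z(N')\ar[d]^{j'}\\ Z(M)\ar[r]^f&Z(M').}}
\end{equation}

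\begin{proposition}\label{prop:glue}
Suppose that $N$ and $N'$ are affine for every marking in $Y$. Then $g$ is affine over $\cB_Y$. The functor $f$ is affine over $\cV$, and over $\cA$ for every marking in $\partial W\setminus Y$. The canonical map $jg^R\to f^Rj'$ is invertible.
\end{proposition}

\begin{proof}
For a marking in $Y$ we have $g\Delta_N\cong\Delta_{N'}$ as $\cA$-module functors. By Lemma \ref{lem:affine}(1), $g$ is affine over this copy of $\cA$. So $g^R$ is conservative and cocontinuous, and \eqref{eq:proj} is invertible whenever $b\in\cB_Y$ comes from a marking. By Lemma \ref{lem:affine}(2) and Corollary \ref{cor:generate}, it is invertible for all $b$. Thus $g$ is affine over $\cB_Y$.

By excision, $f=g\bt_{\cB_Y}Z(W)$. The remaining claims are Lemma \ref{lem:affine}(3), with $l=\cO_W$ and $\cC=\cV$ or $\cC=\cA$.
\end{proof}

\subsection{Handle attachments}

\begin{proposition}\label{prop:handle}
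Suppose that $\cA$ has affine inertia. Let $M$ be connected, and let $M'=M\cup h$ for a handle $h$ of index $k$, with $1\leq k\leq n$. Then $f\colon Z(M)\to Z(M')$ is affine over $\cV$, and over $\cA$ for every marking away from the attaching region.
\end{proposition}

\begin{proof}
Let $k=1$. Join the two feet of $h$ by an arc $\gamma$ through the interior of $M$, and take a tubular neighborhood $N=\gamma\times D^{n-1}$ whose ends are the feet. Put
\[
N'=N\cup h\cong S^1\times D^{n-1},\qquad Y=\gamma\times S^{n-2},\qquad W=\overline{M\setminus N}.
\]
Then $M=N\cup_YW$ and $M'=N'\cup_YW$. The manifold $N$ is a disk, so $\Delta_N$ is an equivalence and $N$ is affine. The manifold $N'$ is affine by hypothesis. Proposition \ref{prop:glue} applies.

Let $k\geq2$, and assume the result for index $k-1$. Let $Y=S^{k-1}\times D^{n-k}$ be the attaching region. Put $N'=h$ and $W=M$, and let $N$ be a collar of $Y$ inside $h$. We identify $N\cup_YM$ with $M$ by shrinking this collar. Now $N'$ is a disk. The manifold $N\cong S^{k-1}\times D^{n-k+1}$ is connected, and for any marking it is a marked disk with one handle of index $k-1$. So $N$ is affine by induction, and Proposition \ref{prop:glue} applies again.
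\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Choose a handle decomposition of $M$ starting from the collar of the marking. As $M$ is connected, we may cancel all $0$-handles. Then $\Delta_M$ is a composite of affine functors, by Proposition \ref{prop:handle}, and so it is affine.

(2) We keep the notation of the preceding proof. By Proposition \ref{prop:glue},
\begin{equation}\label{eq:BC}
f^R\cO_{M'}\cong j\,g^R\cO_{N'}.
\end{equation}
Under $Z(M)\simeq A_M\modu_\cA$, the left side is $A_{M'}$. If $k=1$, then $Z(N)\simeq\cA$, with $g\cong\Delta_{N'}$ and $j\cong\Delta_M$. The right side is then the free module $A_M\ot\F_1$.

If $k\geq2$, join the marking to $Y$ by a thickened arc $t\subset M$. Then $N\cup t$ is a marked submanifold of $N\cup_YM$, and $Z(N)\simeq Z(N\cup t)\simeq\F_{k-1}\modu_\cA$. By Theorem \ref{thm:lurie}(2), $j$ is extension of scalars along an algebra map $\F_{k-1}\to A_M$. Since $N'$ is a disk, $g\Delta_N$ is an equivalence. So $g^R\cO_{N'}$ is an $\F_{k-1}$-module with underlying object $\un$, and the right side of \eqref{eq:BC} is $A_M\ot_{\F_{k-1}}\un$.

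(3) Here $M'=M\cup h$ for an $n$-handle $h$, and $Y=S^{n-1}$. The functor $g\colon\cB_Y=Z(N)\to Z(h)$ is affine over $\cB_Y$. So $Z(h)\simeq B\modu_{\cB_Y}$ for an algebra $B$. Excision and Theorem \ref{thm:lurie}(3) give $Z(M')\simeq B\modu_{Z(M)}$.

Now mark $N\cup_YM\cong M$ on the free boundary of $N$. Then $N$ is itself a marked submanifold, and as in (2) we get $f^R\cO_{M'}\cong A_M\ot_{\F_{n-1}}\un$. By adjunction, $\End(\cO_{M'})\cong\Hom_\cA(\un,R_Mf^R\cO_{M'})$, which is the stated formula.

The converse holds by Definition \ref{def:inertia}.
\end{proof}

\subsection{Punctured surfaces}\label{sec:surfaces}
For the rest of this section $n=2$ and surfaces are oriented.

\begin{proposition}\label{prop:PBW}
If $\cA$ has affine inertia, then $\mu_P$ is invertible, for every $P$ and every ordering of the handles.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Put $M=D\cup h_1\cup\dots\cup h_{m-1}$, $M'=M\cup h_m$ and $Q=D\cup h_m$. In the proof of Proposition \ref{prop:handle}, take $\gamma$ to be a chord of $D$. The inclusions $N\subset D$ and $N'\subset Q$ induce equivalences. So we may replace the top row of \eqref{eq:square} by $\Delta_Q\colon\cA\to Z(Q)$.

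The isomorphism \eqref{eq:BC} becomes $\Delta_M(\F)\to f^R\cO_{M'}$. Under $\Delta_M\dashv R_M$ it corresponds to the map $R_Q\cO_Q\to R_Qj'^Rj'\cO_Q$ given by the unit, which is $\iota_m$. It is therefore the $A_M$-linear extension $A_M\ot\F\to A_{M'}$ of $\iota_m$. Combining this with the inductive hypothesis for $M$ proves the claim.
\end{proof}

For ordinary categories this gives a presentation of $A_{\Sigma(P)}$. Let $i<j$, and apply the proposition to $D\cup h_i\cup h_j$ with both orderings. We obtain an automorphism $C$ of $\F\ot\F$ such that
\[
\mathrm{mult}\circ(\iota_j\ot\iota_i)=\mathrm{mult}\circ(\iota_i\ot\iota_j)\circ C .
\]
It depends only on the relative position of the four feet, that is, on whether the two handles are positively or negatively linked, nested or unlinked. By associativity, these relations and the product of $\F$ determine the product of $A_{\Sigma(P)}\cong\F^{\ot m}$.

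\subsection{From one surface to all}
A surface of positive genus does not embed in an annulus, so the converse does not follow from functoriality. We obtain the required retraction by doubling a handle.

\begin{proposition}\label{prop:converse}
Let $S$ be a marked surface other than the disk. Suppose that $S$ is affine, and that the unit $u\colon\un\to A_S$ has a left inverse in $\cA$. Then $\cA$ has affine inertia.
\end{proposition}

\begin{proof}
Any two markings of $S$ are related by an orientation-preserving diffeomorphism, so $S$ is affine for every marking. Write $S=D\cup h_1\cup\dots\cup h_m$ with $m\geq1$. Attach to $D$ a further handle $h$ parallel to $h_1$, and put
\[
Q=D\cup h,\qquad S_1=Q\cup h_2\cup\dots\cup h_m,\qquad S_2=S\cup h .
\]
Then $Q\subset S_1\subset S_2$, the surface $Q$ is an annulus, and $S_1\cong S$. Mark these three surfaces by the same interval on one side of $h$.

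Apply Proposition \ref{prop:glue} with $N=D$, $N'=S$, $W=h$, and $Y$ the two feet of $h$. It shows that $f\colon Z(Q)\to Z(S_2)$ is affine over $\cA$. Moreover, the isomorphism $jg^R\cong f^Rj'$ identifies the unit
\[
\eta\colon\cO_Q\longrightarrow y:=f^Rf\cO_Q
\]
with $j(u)$. So $\eta$ has a left inverse.

Fix $X\in\cA$. The projection maps of $f$ are invertible, so $\theta_X^{S_2}$ is identified with the projection map $R_Q(y)\ot X\to R_Q(y\ot X)$. Under this identification, the morphism $\theta_X^Q\to\theta_X^{S_2}$ is the one induced by $\eta$. Projection maps are natural in $y$, so this morphism has a left inverse. It factors as
\[
\theta_X^Q\longrightarrow\theta_X^{S_1}\longrightarrow\theta_X^{S_2}.
\]
Hence $\theta_X^Q$ is a retract of $\theta_X^{S_1}$, which is invertible because $S_1\cong S$. So $\theta_X^Q$ is invertible, and Corollary \ref{cor:theta} completes the proof.
\end{proof}

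\begin{proof}[Proof of Theorem \ref{thm:A}]
Condition (1) is affine inertia. It implies (2) by Theorem \ref{thm:B}(1) and Proposition \ref{prop:PBW}, and clearly (2) implies (3).

Assume (3). Filling in the unmarked boundary of the annulus gives an algebra map $\varepsilon\colon\F\to\un$. Then $\varepsilon^{\ot m}\circ\mu_P^{-1}$ is a left inverse to the unit of $A_{\Sigma(P)}$. Proposition \ref{prop:converse} gives (1).
\end{proof}

\section{Examples}

In this section we prove Theorem \ref{thm:C}, one part in each subsection.

\subsection{Localizations}

\begin{proposition}\label{prop:diagonal}
If $\cA$ has affine diagonal, then it has affine inertia.
\end{proposition}

\begin{proof}
Write $S^1\times D^{n-1}=h\cup_YD$, where $D$ is a disk containing the marking and $Y$ consists of the two feet of a $1$-handle $h$. In the framed case, deform the framing to be constant along $h$. The functor $\cB_Y\to Z(h)$ is the product $\cA\bt\cA\to\cA$, regarded as a bimodule functor. It is essentially surjective, so the hypothesis makes it affine over $\cB_Y$. Now apply Lemma \ref{lem:affine}(3) with $\cL=Z(D)$.
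\end{proof}

A \emph{monoidal localization} is a morphism of disk algebras $\lambda\colon\cA'\to\cA$ which is a localization. We do not ask that it be exact or that $\lambda^R$ be cocontinuous.

\begin{proposition}\label{prop:localize}
For a monoidal localization $\lambda\colon\cA'\to\cA$ and a marked manifold $M$, the canonical functor
\[
c\colon\Bigl(\int_M\cA'\Bigr)\bt_{\cA'}\cA\longrightarrow\int_M\cA
\]
is an equivalence. If $M$ is affine for $\cA'$, with moduli algebra $A'_M$, then it is affine for $\cA$, with moduli algebra $\lambda(A'_M)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:loc}, the source and target of $c$ are both localizations of $\int_M\cA'$, and $c$ is compatible with the two localization functors. So it suffices to show that an object $y$ which is local for the source is local for the target.

Let $R'\colon\int_M\cA'\to\cA'$ be right adjoint to the disk functor. The functor from $\cA'$ to the source of $c$ factors through $\lambda$, so $R'y$ is local for $\lambda$. By \eqref{eq:factor}, the component of $y$ at $U\to M$ is $G_UR'y$. The functor $G_U$ preserves local objects, because $\lambda$ is a morphism of disk algebras. So every component of $y$ is local, and $y$ is local for the target by Lemma \ref{lem:loc}.

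The last assertion follows from Theorem \ref{thm:lurie}(3).
\end{proof}

\begin{example}
Let $\cA$ be a dg category generated by compact dualizable objects. Its product takes the compact generators $V\bt V'$ to compact objects, so it has a cocontinuous right adjoint. By Lemma \ref{lem:affine}(2), $\cA$ has affine diagonal. Theorem \ref{thm:B} therefore applies to $\cA$ and to all its monoidal Bousfield localizations, whether or not they are compactly generated.
\end{example}

\begin{remark}
By \cite[Theorem A]{SSS}, an $E_n$-algebra is $(n+1)$-dualizable in the higher Morita category if and only if it is dualizable as a module over its factorization homology on $S^{k-1}\times\mathbb R^{n-k+1}$, for $0\leq k\leq n$. Suppose that $\cA$ has affine diagonal. For $k\geq1$, the proofs of Propositions \ref{prop:handle} and \ref{prop:diagonal} show that these modules have the form $B\modu_{\cB_Y}$, and such modules are dualizable \cite[4.8.4.8]{HA}. So $\cA$ is $(n+1)$-dualizable as soon as it is dualizable in $\PrV$. A proof of this expected statement is announced in \cite{SSS}.
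\end{remark}

\subsection{Categories with dense duals}
Let $\cV$ be the ordinary category of modules over a commutative ring $\K$.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $\cC\subset\cA$ be the full subcategory of dualizable objects. It is rigid and balanced. It is essentially small, because its objects are $\kappa$-compact whenever $\un$ is. Let $\widehat\cC$ be the category of linear presheaves on $\cC$, with Day convolution. Density says that the canonical functor $\lambda\colon\widehat\cC\to\cA$ is a monoidal localization.

The right adjoint to the product of $\widehat\cC$ is restriction of presheaves, so it is cocontinuous. Dualizable objects generate $\widehat\cC\bt\widehat\cC$, so all projection maps are invertible by Lemma \ref{lem:affine}(2). Hence, with coefficients in $\widehat\cC$, each handle is the category of modules over the coend algebra $E=\int^{V\in\cC}V^*\bt V$.

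Place a copy of $E$ in each pair of factors of $\widehat\cC^{\,\bt2m}$ joined by a handle of $P$, and apply the tensor product functor to $\widehat\cC$. By excision and Theorem \ref{thm:lurie}(3), $\Sigma(P)$ is affine for $\widehat\cC$, with the resulting algebra as its moduli algebra. This is the algebra called $\tilde a_P$ in the proof of \cite[Theorem 5.14]{BBJ1}. It is identified there with $a_P$ by a calculation which uses only the braiding.

The functor $\lambda$ is braided, cocontinuous, and the identity on $\cC$. So it takes $a_P\in\widehat\cC$ to $a_P\in\cA$, and Proposition \ref{prop:localize} gives the result. Finally, by the Gabriel--Popescu theorem, in the form given in \cite{Kuhn}, every generating set of a Grothendieck category is dense.
\end{proof}

The compact objects of a compactly generated category are dense, so the word ``abelian'' can be deleted from Theorem \ref{thm:BBJ}. In the Grothendieck case, neither compact nor projective generators are required.

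\subsection{Categories with few duals}
From now on $\K$ is a field, $\cV=\Vect_\K$, and $\cA$ is symmetric, with trivial balancing. By \cite[Proposition 5.1]{AF}, $Z(\Ann)$ is the tensor $S^1\ot\cA$ in commutative algebras. Thus symmetric monoidal functors $Z(\Ann)\to\cE$ in $\PrV$ correspond to pairs $(\Phi,\phi)$, where $\Phi\colon\cA\to\cE$ is symmetric monoidal and $\phi$ is a monoidal automorphism of $\Phi$. Precomposition with $\tr$ forgets $\phi$.

\begin{example}
Let $\cA$ be the category of sheaves of vector spaces on any topological space. It is generated by the extensions by zero $e=\K_U$. Each has a map $\pi\colon e\to\un$ such that $\pi\ot\id_e$ and $\id_e\ot\pi$ are invertible.

Let $(\Phi,\phi)$ be a pair as above. Then $\Phi(\pi)\phi_e=\Phi(\pi)$. Invertibility of $\id_e\ot\pi$ gives $\id\ot\phi_e=\id$, and invertibility of $\pi\ot\id_e$ then gives $\phi_e=\id$. So $\phi$ is always trivial, and $\tr$ is an equivalence. Hence $\cA$ has affine inertia, with $\F=\un$.

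For the Sierpi\'nski space, $\cA$ is the category of diagrams $X_0\to X_1$ of vector spaces with the pointwise product. In a dualizable object the arrow is invertible, so such objects do not generate. The category $\cA\bt\cA$ consists of commutative squares, and the right adjoint to the product sends $X$ to the square $(a,b)\mapsto X_{\max(a,b)}$. The projection map at $y=\un$ for the object $X\bt\un$ is $X_a\to X_{\max(a,b)}$, which is not invertible in general. So $\cA$ does not have affine diagonal.

Factorization homology commutes with $\bt$ in the coefficients. Tensoring with $\Rep_qG$ therefore gives non-symmetric examples of the same kind.
\end{example}

\subsection{Two counterexamples}
Assume that $\operatorname{char}\K\neq2$. Let $\cA_0=\Rep(\ZZ/2)$ be the category of $\ZZ/2$-graded vector spaces, with the unsigned symmetry.

\begin{lemma}\label{lem:two}
Let $p\colon\cA\to\cA_0$ be a symmetric monoidal localization. Let $L\in\cA$ be an object with $L\ot L\cong\un$ such that $p(L)$ is the odd line. Suppose that every pair $(\Phi,\phi)$ satisfies:
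\begin{enumerate}
\item[(a)] if $\phi_L=\id$, then $\phi=\id$;
\item[(b)] if $\phi_L=-\id$, then $\Phi$ factors through $p$.
\end{enumerate}
Then $\tr^R\tr(X)\cong X\oplus p^Rp(X)$.
\end{lemma}

\begin{proof}
Since $L$ is invertible, $\phi_L$ is multiplication by an element $t\in\End(\un_\cE)$, and $t^2=1$. The idempotents $(1\pm t)/2$ split $\cE$ as $\cE_+\times\cE_-$. On $\cE_+$, $\phi$ is trivial by (a). On $\cE_-$, $\Phi$ factors uniquely through $p$ by (b), and by (a) $\phi$ is induced by the parity automorphism of $\cA_0$.

So a pair $(\Phi,\phi)$ amounts to a splitting of $\cE$ together with symmetric monoidal functors $\cA\to\cE_+$ and $\cA_0\to\cE_-$. This is the same as a symmetric monoidal functor $\cA\times\cA_0\to\cE$. Hence $\tr$ is the functor $(\id,p)\colon\cA\to\cA\times\cA_0$, and the formula follows.
\end{proof}

\begin{example}[A semisimple category]
Let $\cA$ be the category of vector spaces graded by the multiplicative monoid $\{1,-1,0\}$. Its simple objects are $\un$, $L$ and $e$, with
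\[
L\ot L\cong\un,\qquad L\ot e\cong e\ot e\cong e .
\]
Let $p$ discard the $e$-component.

We claim that $\phi_e=\id$ for every pair $(\Phi,\phi)$. The symmetry of $e\ot e$ is the identity, so $\phi_X\ot\id=\id\ot\phi_{X'}$ whenever $X\cong X'\cong e$. Thus $\phi_e$ acts on $\Phi(e)^{\ot3}$ by the same automorphism $\chi$ through each factor. Taking $X=e\ot e$ and $X'=e$ gives $\chi^2=\chi$. So $\chi=\id$, and the claim follows from $e^{\ot3}\cong e$.

This proves (a). If $\phi_L=-\id$, then $L\ot e\cong e$ gives $\phi_e=-\id$, so $\Phi(e)=0$. This proves (b). By Lemma \ref{lem:two},
\[
\F\cong\un\oplus\un,\qquad \tr^R\tr(e)\cong e\not\cong\F\ot e .
\]
\end{example}

\begin{example}[A category generated by invertible objects]\label{ex:contra}
Let $C=\K\oplus\K^{(\NN)}$ be the cocommutative coalgebra in $\cA_0$ whose second summand is odd and primitive. Let $\cA$ be the category of $C$-contramodules, that is, of modules over the monad $\underline{\Hom}(C,-)$ on $\cA_0$. Concretely, an object is a graded vector space $X=X_0\oplus X_1$ with an odd linear map
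\[
s\colon X^{\NN}\longrightarrow X
\]
which vanishes on sequences with all terms in $\im(s)$.

The monad is exact, accessible and symmetric monoidal. So $\cA$ is presentable, abelian and closed symmetric monoidal; see \cite[Chapter 6]{Bra}. Maps out of $X\ot X'$ are the even bilinear maps which commute with $s$ in each variable. The free objects $\un$ and $L$ on the even and odd lines are invertible projective generators, with $\Hom(\un,X)=X_0$ and $\Hom(L,X)=X_1$.

The objects with $s=0$ form a copy of $\cA_0$. They are closed under taking internal Homs from arbitrary objects, so the reflection $p(X)=X/\im(s)$ is a monoidal localization.

Condition (a) holds because $\un$ and $L$ generate. For (b), let $\sigma\colon L\to\bigoplus_\NN\un$ corepresent $s\colon X_0^\NN\to X_1$. If $\phi_L=-\id$, naturality gives $\Phi(\sigma)=-\Phi(\sigma)$. So $\Phi$ kills $\sigma$ and $L\ot\sigma$. Then $s=0$ on every object in the image of $\Phi^R$, and $\Phi$ factors through $p$. By Lemma \ref{lem:two}, $\F\cong\un\oplus\K$, where $\K$ is the even line with $s=0$.

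Now let $X_0$ have basis $v_1,v_2,\dots$, and let $X_1=\K$. The sequences whose terms span a finite-dimensional space form a subspace of $X_0^\NN$ which does not contain $(v_1,v_2,\dots)$. Choose $s\colon X_0^\NN\to X_1$ vanishing on this subspace, with $s(v_1,v_2,\dots)=1$. Put $s=0$ on $X_1^\NN$. This defines an object $X$, and $p(X)=X_0$.

For any object $X'$, a map $\K\ot X\to X'$ is a map $X\to X'$ which kills every element $s(c_1x,c_2x,\dots)$ with $c_i\in\K$ and $x\in X$. These elements are already zero, so $\K\ot X\cong X$. Therefore
\[
\F\ot X\cong X\oplus X,\qquad \tr^R\tr(X)\cong X\oplus X_0 .
\]
The odd parts have dimensions $2$ and $1$, so $\cA$ does not have affine inertia.
\end{example}

By Theorem \ref{thm:A}, in both examples the description by moduli algebras fails for every punctured surface other than the disk. Example \ref{ex:contra} shows that in Theorem \ref{thm:C}(2) density cannot be weakened to generation, nor ``Grothendieck'' to ``presentable abelian''.

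\begin{thebibliography}{KKMP}

\bibitem[AMM]{AMM} A.~Alekseev, A.~Malkin, E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998).

\bibitem[AF]{AF} D.~Ayala, J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. 8 (2015).

\bibitem[AFT]{AFT} D.~Ayala, J.~Francis, H.~L.~Tanaka, \emph{Factorization homology of stratified spaces}, Selecta Math. 23 (2017).

\bibitem[Bai]{Bai} C.-Y.~Bai, \emph{Derived skein module}, arXiv:2606.11122.

\bibitem[BBJ1]{BBJ1} D.~Ben-Zvi, A.~Brochier, D.~Jordan, \emph{Integrating quantum groups over surfaces}, J. Topol. 11 (2018), arXiv:1501.04652.

\bibitem[BBJ2]{BBJ2} D.~Ben-Zvi, A.~Brochier, D.~Jordan, \emph{Quantum character varieties and braided module categories}, Selecta Math. 24 (2018).

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis, D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).

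\bibitem[BN]{BN} D.~Ben-Zvi, D.~Nadler, \emph{The character theory of a complex group}, arXiv:0904.1247.

\bibitem[Bra]{Bra} M.~Brandenburg, \emph{Tensor categorical foundations of algebraic geometry}, arXiv:1410.1716.

\bibitem[BJS]{BJS} A.~Brochier, D.~Jordan, N.~Snyder, \emph{On dualizability of braided tensor categories}, Compos. Math. 157 (2021).

\bibitem[BH]{BH} J.~Brown, B.~Ha\"ioun, \emph{Skein categories in non-semisimple settings}, arXiv:2406.08956.

\bibitem[Coo]{Cooke} J.~Cooke, \emph{Excision of skein categories and factorisation homology}, arXiv:1910.02630.

\bibitem[GR]{GR} D.~Gaitsgory, N.~Rozenblyum, \emph{A study in derived algebraic geometry, Volume I}, Amer. Math. Soc., 2017.

\bibitem[GJS]{GJS} S.~Gunningham, D.~Jordan, P.~Safronov, \emph{The finiteness conjecture for skein modules}, Invent. Math. 232 (2023).

\bibitem[KKMP]{KKMP} E.~Karlsson, C.~Keller, L.~M\"uller, J.~Pulmann, \emph{Deformation quantization via categorical factorization homology}, arXiv:2410.12516.

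\bibitem[Kuh]{Kuhn} N.~Kuhn, \emph{Generic representations of the finite general linear groups and the Steenrod algebra: I}, Amer. J. Math. 116 (1994).

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MW]{MW} L.~M\"uller, L.~Woike, \emph{Modular functors with singularities from vertex operator algebras beyond rigidity and finiteness}, arXiv:2608.28579.

\bibitem[SSS]{SSS} C.~Scheimbauer, P.~Steffens, W.~Stewart, \emph{On dualizability and invertibility in the higher Morita category}, arXiv:2607.16953.

\end{thebibliography}
\end{document}
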